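\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\Sizes}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{How many narratives can be communicated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bauch and Foerster show that an upward-biased sender with finitely many narratives can induce every number of actions up to some maximum $N$. We prove this for arbitrary model spaces and arbitrary biases, without any continuity assumption. Moreover, every equilibrium with $n+1$ actions is interlaced by one with $n$ actions. On finite model spaces the conclusion extends to mixed strategies. Mixing does not raise $N$ if the bias has a constant sign, and under consistent ordering it at most doubles $N$, which is sharp. Finally, we ask whether single crossing can be dropped. It can for a maximum likelihood receiver, but not for a max-min receiver. For a Bayesian receiver, every finite set of positive integers containing $1$ then becomes the set of equilibrium sizes of some game.
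\end{abstract}

{\footnotesize{\it Keywords:} Cheap talk, narratives, ambiguity, single crossing, mixed strategies}

\section{Introduction}

An adviser who interprets public data for a policymaker need not always push in the same direction. Think of a central bank economist who dislikes abrupt changes in interest rates. She favors a tighter stance than the policymaker if the data have a benign explanation, and a looser one if the explanation is alarming. The explanations she considers may include a few distinct scenarios as well as a continuum of variations on them. How many different policies can her advice induce?

\citet[henceforth BF]{BF} study the communication of such explanations, or \emph{narratives}, as a cheap-talk game. A sender (she) knows which model has generated the data. A receiver (he) infers a set of models from her report and chooses an action by means of an ambiguity rule. Their main result, Theorem~1, states that the set of equilibrium sizes has no gaps: there is an $N$ such that an equilibrium with $n$ actions exists if and only if $1\le n\le N$. It assumes finitely many models, an upward bias, pure strategies, consistent ordering of the agents' bliss points, and strict single crossing. We determine which of these five hypotheses are needed.

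The first four are not. Theorem~\ref{thm:main} holds on any model space and for any pattern of biases. It requires only that the sender's preferences are single-peaked and single crossing, and that the receiver's rule is monotone. Its conclusion is also stronger: given an equilibrium with $n+1$ actions, there is one with $n$ actions that interlace the given ones.

Theorem~\ref{thm:mixed} treats mixed strategies on a finite model space. Again there are no gaps. The maximal size $N^*$ of a mixed equilibrium equals $N$ if the bias has a constant sign. For any bias, consistent ordering yields $N^*\le 2N$, and this bound is attained for every $N$.

This leaves single crossing, and here the answer depends on the ambiguity rule. Under maximum likelihood, no assumption on the sender is needed at all. Under the max-min rule gaps occur. Under the Bayesian rule the conclusion fails as badly as it can. Theorem~\ref{thm:any} shows that \emph{every} finite set of positive integers containing $1$ is the set of equilibrium sizes, pure or mixed, of a game that satisfies all other assumptions of BF.

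\bigskip\noindent
{\bfseries Related literature. }%
The treatment of narratives as likelihood functions is due to \citet{SS}, whose receiver is not strategic. \citet{Colo} studies cheap talk with an ambiguity-averse receiver. Our framework is an extension of that of BF.

The absence of gaps was first proved by \citet{CS} for a Bayesian receiver, a prior with a density, and a bias of constant sign. \citet{MS} consider biases that change sign. Besides BF, the closest work is \citet{Gordon}, who obtains the result for state-dependent biases with a continuum of types and continuous primitives. The idea of finding equilibria as fixed points of an increasing map, using \citet{Tarski}, is his. The idea of merging two extreme cells and letting the adjustment spread is that of the algorithm of BF. In both approaches one must keep cells from vanishing and actions from coinciding. The continuous theory relies on the indifference of boundary types for this, and BF rely on the upward bias. Our argument uses neither. It therefore covers both settings, as well as priors with atoms and gaps and discontinuous rules.

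\citet{Frug} observes that mixing matters with finitely many types. He shows that, with concave utilities and an upward bias, the receiver's best equilibrium is nevertheless a partition. Part~(ii) of Theorem~\ref{thm:mixed} is a counterpart of this result for the number of actions. We know of no earlier version of the bound $N^*\le 2N$ or of Theorem~\ref{thm:any}.

Section~\ref{sec:model} describes the game. Section~\ref{sec:eq} analyzes pure and mixed equilibria under single crossing, and Section~\ref{sec:nosc} removes that assumption. Section~\ref{sec:concl} concludes.

\section{Model and notation}\label{sec:model}

The sender privately knows a model $m$ from an arbitrary non-empty set $M$ and sends a costless report. The receiver then takes an action from a closed set $A\subseteq\R$. The set $M$ carries a strict partial order $<$. In the leading case the order is \emph{induced by bliss points}: the receiver's optimal action under model $m$ is $r(m)$, and $m<m'$ means $r(m)<r(m')$. Distinct models may share a bliss point. A set $D\subseteq M$ is a \emph{lower set} if $m\in D$ and $m'<m$ imply $m'\in D$.

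\subsection{Payoffs}

Under model $m$, the sender's expected payoff from action $x$ is $v_m(x)$.

\begin{assumption}[Single-peakedness]\label{A1}
For all $m$ and all actions $x<y<z$, we have $v_m(y)>\min\{v_m(x),v_m(z)\}$.
\end{assumption}

\begin{assumption}[Strict single crossing]\label{A2}
For all $m<m'$ and all actions $x<y$, $v_m(y)\ge v_m(x)$ implies $v_{m'}(y)>v_{m'}(x)$.
\end{assumption}

If $v_m$ has a maximizer, we denote it by $s(m)$ and call $s(m)-r(m)$ the \emph{bias} at $m$. \emph{Consistent ordering} means that $s(m)\le s(m')$ if and only if $r(m)\le r(m')$. We impose it only where we say so. We write
\[
P(x,y):=\{m\in M\mid v_m(x)>v_m(y)\}.
\]

\subsection{Ambiguity rules}

To accommodate priors on infinite model spaces, we fix an algebra $\Sigma$ of subsets of $M$ that contains all sets $P(x,y)$. We also fix a family $\Neg\subseteq\Sigma$ of \emph{negligible} sets. It contains $\emptyset$ but not $M$, and it is closed under finite unions and under taking subsets in $\Sigma$. Unless stated otherwise, $\Sigma=2^M$ and $\Neg=\{\emptyset\}$.

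A \emph{rule} assigns to each $S\in\Sigma\setminus\Neg$ the action $a(S)\in A$ that the receiver takes on learning that $m\in S$. Changing $S$ by a negligible set does not change $a(S)$. We require that the action rises with both ends of an interval of models.

\begin{assumption}[Monotonicity]\label{A3}
Let $D\subseteq D'$ and $E\subseteq E'$ be lower sets in $\Sigma$ with $D\subseteq E$ and $D'\subseteq E'$. If $D'\setminus D$ and $E'\setminus E$ are non-negligible, then $a(D'\setminus D)\le a(E'\setminus E)$.
\end{assumption}

This follows from a weak form of the hedging property of BF.

\begin{lemma}\label{lem:hedge}
Let the order be induced by bliss points. Suppose that $a(S)\le a(S\cup T)\le a(T)$ for all disjoint $S,T\in\Sigma\setminus\Neg$ such that $r(m)\le r(m')$ for all $m\in S$, $m'\in T$. Then Assumption~\ref{A3} holds.
\end{lemma}

The proofs are collected in the appendix.

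\begin{example}\label{ex:BF}
In BF, $M$ is finite and $A=\R$. A state $\theta\in[0,1]$ is drawn from a prior with continuous positive density. Model $m$ specifies the likelihood of a public history $h$ from a finite set, and every history has positive probability under every model. The sender's payoff $u_S(x,\theta,b)$ is twice continuously differentiable and strictly concave in $x$, has a unique maximizer, and satisfies $\partial^2u_S/\partial x\partial b>0$. Her bias parameter is $b>0$, and the receiver's payoff is $u_S(x,\theta,0)$. Given $h$, put $v_m(x)=\mathbb{E}[u_S(x,\theta,b)\mid m,h]$. Then Assumption~\ref{A1} holds and $s(m)>r(m)$ for all $m$. BF assume consistent ordering and Assumption~\ref{A2} for every $h$ and $b$.

Their ambiguity rules satisfy $a(\{m\})=r(m)$ and $a(S\cup T)\in\conv\{a(S),a(T)\}$ for disjoint non-empty $S,T$. By induction, $a(S)\in\conv r(S)$, so Lemma~\ref{lem:hedge} applies. They consider three such rules.
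\begin{enumerate}[(i)]
\item The \emph{maximum likelihood} rule (MLEU) fixes a strict ranking of the models by fit and takes the bliss point of the best-ranked model in $S$.
\item The \emph{max-min} rule (MEU) of \citet{GS} maximizes the worst expected payoff over $S$.
\item The \emph{smooth} rule of \citet{KMM} maximizes a weighted sum over $S$ of a concave increasing transformation of expected payoffs. A linear transformation gives the \emph{Bayesian} rule.
\end{enumerate}
\end{example}

\begin{example}\label{ex:prior}
Let the receiver be Bayesian with any prior on $M$, and let $\Neg$ consist of the null sets. Suppose his payoffs are integrable and strictly concave in the action, and that optimal actions exist. For $S$ and $T$ as in Lemma~\ref{lem:hedge}, the objective on $S\cup T$ is the sum of two strictly concave functions with maximizers $a(S)\le a(T)$. Hence the lemma applies. This includes the game of \citet{CS}.
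\end{example}

\subsection{Equilibrium concept}

As in BF, we merge reports that induce the same action, and we let unsent reports induce an action that is also taken on the equilibrium path.

\begin{definition}
An \emph{$n$-step equilibrium} is a partition of $M$ into cells $M_1,\dots,M_n\in\Sigma\setminus\Neg$ whose actions $a_j=a(M_j)$ satisfy $a_1<\dots<a_n$ and
\[
v_m(a_j)\ge v_m(a_i)\quad\text{for all } i,j \text{ and all } m\in M_j .
\]
We call $n$ its \emph{size}.
\end{definition}

The trivial partition is always a $1$-step equilibrium.

\subsection{Running example}\label{sec:run}

There are $B$ economic regimes $k=0,\dots,B-1$. Regime $k$ admits a benign narrative $10k$ and an alarming narrative $10k+1$, and $r(m)=m$. The policymaker is Bayesian with quadratic loss. He gives weight $1$ to each benign narrative and weight $3$ to each alarming one, so $a(S)$ is a weighted mean. The adviser has $v_m(x)=-(x-s(m))^2$ with
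\[
s(10k)=10k+0.6,\qquad s(10k+1)=10k+0.8 .
\]
Assumptions~\ref{A1}--\ref{A3} and consistent ordering hold, but the bias alternates in sign. Revealing only the regime is a $B$-step equilibrium with actions $10k+0.75$.

\section{Equilibrium analysis}\label{sec:eq}

We first record what the assumptions on the sender imply. We then state the main theorem and turn to mixed strategies.

\subsection{Necessary conditions}

\begin{lemma}\label{lem:basic}
Let Assumptions~\ref{A1} and~\ref{A2} hold.
\begin{enumerate}[(i)]
\item Let $x<y$ and $x'<y'$ be actions with $x\le x'$ and $y\le y'$. If $v_m(x)\ge v_m(y)$, then $v_m(x')\ge v_m(y')$, strictly so unless $(x',y')=(x,y)$. In particular, $P(x,y)\subseteq P(x',y')$.
\item For $x<y$, both $P(x,y)$ and $M\setminus P(y,x)$ are lower sets. In any equilibrium, $M_1\cup\dots\cup M_j$ is a lower set for every $j$.
\item Let $a_j$ be optimal for $m$ among actions $a_1<\dots<a_{n+1}$, and let $z_i\in A\cap[a_i,a_{i+1}]$ for $i=1,\dots,n$. Then $z_{j-1}$ or $z_j$ is optimal for $m$ among $z_1,\dots,z_n$, where indices outside $\{1,\dots,n\}$ are ignored.
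\end{enumerate}
\end{lemma}

By part (ii), equilibrium cells are consecutive intervals. Part (iii) says that if the new actions interlace the old ones, then each model has only two candidates to choose from.

\subsection{Equilibria}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{A1}--\ref{A3} hold and let $n\ge1$. For every $(n+1)$-step equilibrium with cells $M_j$ and actions $a_j$, there is an $n$-step equilibrium with cells $M_j'$ and actions $a_j'$ such that
\[
a_j\le a_j'\le a_{j+1}\quad\text{and}\quad M_j'\subseteq M_j\cup M_{j+1}\qquad\text{for } j=1,\dots,n .
\]
Consequently, there is $N\in\{1,2,\dots\}\cup\{\infty\}$ such that, for each positive integer $n$, an $n$-step equilibrium exists if and only if $n\le N$.
\end{theorem}

By Examples~\ref{ex:BF} and~\ref{ex:prior}, the theorem contains the no-gap results of both BF and \citet{CS}. The proof proceeds as follows.

\paragraph{Construction.} Start with $k=1$ and merge $M_1$ and $M_2$.
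\begin{enumerate}
\item The models in $M_1\cup\dots\cup M_{k+1}$ now form $k$ cells that are in equilibrium among themselves. Let $y_k$ be their highest action.
\item Stop if $k=n$, or if only a negligible part of $M_{k+1}$ strictly prefers $a_{k+2}$ to $y_k$. Appending the untouched cells $M_{k+2},\dots,M_{n+1}$ then gives the desired equilibrium.
\item Otherwise, add $M_{k+2}$ as a new cell and lower the boundaries until the $k+1$ cells are in equilibrium. Increase $k$ by one and return to Step~1.
\end{enumerate}
The models that trigger Step~3 protect the new cell. All later adjustments lower the action of the cell beneath them, and interlacing keeps the action of their own cell below the one they asked for. So they never leave, whatever their bias.

\subsection{Mixed strategies}\label{sec:mixed}

In this subsection, $M$ is finite, $A=\R$, the order is induced by bliss points, and each $v_m$ has a maximizer. A report is now described by the probabilities $p\in[0,1]^M\setminus\{0\}$ with which the models send it. We identify a set with its indicator function and suppose that the rule extends to all such $p$, with
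\begin{equation}\label{eq:ext}
a(p)=r(m)\ \text{ if }\supp p=\{m\},\qquad a(p+q)\in\conv\{a(p),a(q)\}\ \text{ if } p+q\le1 .
\end{equation}
The smooth and Bayesian rules satisfy \eqref{eq:ext} when the weight of $m$ is multiplied by $p(m)$. MEU and MLEU satisfy it when applied to $\supp p$.

A \emph{mixed $n$-step equilibrium} consists of non-zero $p_1,\dots,p_n$ that sum to $1$ and have strictly increasing actions $a_j=a(p_j)$, such that $a_j$ is optimal for $m$ among these actions whenever $p_j(m)>0$. In that case we say that $m$ \emph{uses} $a_j$. Pure equilibria are a special case.

\begin{theorem}\label{thm:mixed}
Let Assumptions~\ref{A1} and~\ref{A2} and condition \eqref{eq:ext} hold, and let $N$ be the maximal size of a pure equilibrium.
\begin{enumerate}[(i)]
\item There is an integer $N^*\ge N$ such that a mixed $n$-step equilibrium exists if and only if $1\le n\le N^*$.
\item If $s(m)\ge r(m)$ for all $m$, or $s(m)\le r(m)$ for all $m$, then $N^*=N$.
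\item Under consistent ordering, $N^*\le 2N$. The running example has $N=B$ and $N^*=2B$, so the bound is sharp for every value of $N$.
\end{enumerate}
\end{theorem}

Part (ii) shows that the restriction to pure strategies in BF does not affect the set of sizes. In the running example it does. The adviser cannot fully disclose a benign narrative, since she would rather claim the alarming one. If she sometimes withholds the alarm, however, the reassuring report induces $10k+0.6$ and becomes credible.

\section{Analysis without single crossing}\label{sec:nosc}

Ideally, one would keep the conclusion of Theorem~\ref{thm:main} while assuming nothing about how the sender's preferences vary with the model. For the maximum likelihood rule this is possible.

\begin{proposition}\label{prop:MLEU}
Let $M$ be finite, let the receiver use MLEU, and let the functions $v_m$ be arbitrary. Every $(n+1)$-step equilibrium with $n\ge1$ has an action whose removal leaves the action set of an $n$-step equilibrium.
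\end{proposition}

For the other rules it is not, even if everything else in BF is retained. To build examples, we use the following lemma, in which $t_+=\max\{t,0\}$.

\begin{lemma}\label{lem:embed}
Let $M$ be finite, $\beta>0$, $\kappa_m>0$, $r(m)\in\R$ and $s(m)=r(m)+\beta$. Let
\[
\ell_m(x)=(x-s(m))^2+\sum_l\lambda_{ml}\,(s(m)-\delta_{ml}-x)_+^3
\]
with finitely many $\lambda_{ml},\delta_{ml}\ge0$. There is a game as in Example~\ref{ex:BF}, satisfying all assumptions of BF except possibly strict single crossing, with the following property. At some history and at $b=1$, all models have equal fit, $v_m=-\kappa_m\ell_m$, and the receiver's expected payoff under $m$ is $-\kappa_m(x-r(m))^2$.
\end{lemma}

Thus the bias is a positive constant, and the sender has an additional, model-dependent aversion to actions that are too low.

\begin{proposition}\label{prop:MEU}
There is a game with four models and an MEU receiver that satisfies all assumptions of BF except strict single crossing, and that has a $3$-step equilibrium but no $2$-step equilibrium.
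\end{proposition}

For the Bayesian rule we obtain a complete description of what can happen.

\begin{theorem}\label{thm:any}
Let $\Sizes$ be any finite set of positive integers with $1\in\Sizes$. There is a game with a Bayesian receiver, satisfying all assumptions of BF except possibly strict single crossing, in which at some history both the set of sizes of pure equilibria and the set of sizes of mixed equilibria equal $\Sizes$.
\end{theorem}

The construction places a switch at every boundary. Cell $j$ contains a model whose receiver bliss point lies just below the action of cell $j-1$. Pooling cell $j$ with all higher cells raises its action. If $j\notin\Sizes$, this model then defects downward and lowers the action of cell $j-1$, which breaks that cell apart. If $j\in\Sizes$, it stays.

\section{Conclusion}\label{sec:concl}

Finiteness of the model space, the sign of the bias, consistent ordering and the restriction to pure strategies can all be removed from the main theorem of BF. Single crossing can be removed under maximum likelihood, but not under the max-min or the Bayesian rule.

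\paragraph{Modeling assumptions.}
Assumptions~\ref{A1} and~\ref{A3} cannot be omitted from Theorem~\ref{thm:main} either. Take $M=\{0,2,4\}$, $A=\R$, $v_m(x)=-(x-m)^2$, and let $a(S)$ be the mean of $S$. Subtracting $100$ from every $v_m$ at $x=1$ and $x=3$ violates only Assumption~\ref{A1}. Setting $a(\{0,2\})=-1$ and $a(\{2,4\})=5$ instead violates only Assumption~\ref{A3}. In both cases full disclosure is an equilibrium, while neither of the two consecutive two-cell partitions is.

Nor can Theorem~\ref{thm:main} start from an equilibrium with infinitely many actions. Let $M=A=[0,1]$, $v_m(x)=-(x-m)^2$ and $a(S)=\inf S$. All three assumptions hold, and full disclosure is incentive compatible. In an $n$-step equilibrium with $n\ge2$, we would have $a_1=0$ and $[0,a_2)\subseteq M_1$, so the models in $(a_2/2,a_2)$ would deviate. Hence $N=1$.

\paragraph{Outlook.}
The example with $N^*=2N$ has a bias that changes sign $2N-1$ times. We do not know the best bound on $N^*-N$ in terms of the number of sign changes. We also do not know whether Theorem~\ref{thm:any} holds for MEU.

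\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem[Bauch and Foerster(2024)]{BF} Bauch, G. and M. Foerster (2024). Strategic communication of narratives. arXiv:2410.23259. References are to the revised version.
\bibitem[Colo(2024)]{Colo} Colo, P. (2024). Communicating about confidence: Cheap talk with an ambiguity-averse receiver. \emph{American Economic Journal: Microeconomics} 16.
\bibitem[Crawford and Sobel(1982)]{CS} Crawford, V. P. and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50, 1431--1451.
\bibitem[Frug(2016)]{Frug} Frug, A. (2016). A note on optimal cheap talk equilibria in a discrete state space. \emph{Games and Economic Behavior} 99, 180--185.
\bibitem[Gilboa and Schmeidler(1989)]{GS} Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics} 18, 141--153.
\bibitem[Gordon(2010)]{Gordon} Gordon, S. (2010). On infinite cheap talk equilibria. Working paper, Universit\'e de Montr\'eal.
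\bibitem[Klibanoff et~al.(2005)]{KMM} Klibanoff, P., M. Marinacci and S. Mukerji (2005). A smooth model of decision making under ambiguity. \emph{Econometrica} 73, 1849--1892.
\bibitem[Melumad and Shibano(1991)]{MS} Melumad, N. D. and T. Shibano (1991). Communication in settings with no transfers. \emph{RAND Journal of Economics} 22, 173--198.
\bibitem[Schwartzstein and Sunderam(2021)]{SS} Schwartzstein, J. and A. Sunderam (2021). Using models to persuade. \emph{American Economic Review} 111, 276--323.
\bibitem[Tarski(1955)]{Tarski} Tarski, A. (1955). A lattice-theoretical fixpoint theorem and its applications. \emph{Pacific Journal of Mathematics} 5, 285--309.
\end{thebibliography}

\appendix
\section{Proofs}

The only external result we use is the theorem of \citet{Tarski}: a weakly increasing map of a complete lattice into itself has a fixed point. We apply it to finite products of non-empty compact subsets of $\R$.

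\begin{proof}[Proof of Lemma~\ref{lem:hedge}]
Every bliss point in a lower set is weakly below every bliss point outside it. The set $E'\setminus D$ is the disjoint union of $D'\setminus D$ and $E'\setminus D'$, so $a(D'\setminus D)\le a(E'\setminus D)$. It is also the disjoint union of $E\setminus D$ and $E'\setminus E$, so $a(E'\setminus D)\le a(E'\setminus E)$. If $E'\setminus D'$ or $E\setminus D$ is negligible, the corresponding inequality is an equality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) Let $v_m(x)\ge v_m(y)$. By Assumption~\ref{A1}, $v_m(w)>v_m(y)$ for $x<w<y$, and $v_m(w)<v_m(y)$ for $w>y$. Applying the latter statement to the pairs $(y,w)$ shows that $v_m$ is strictly decreasing on $A\cap[y,\infty)$. This settles the case $x'\ge y$. If $x'<y$, then $v_m(x')\ge v_m(y)\ge v_m(y')$. The first inequality is strict if $x'>x$, and the second is strict if $y'>y$.

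(ii) By Assumption~\ref{A2}, if $m'$ weakly prefers the lower of two actions, then every $m<m'$ strictly prefers it. Both claims follow.

(iii) Let $i>j$ and $z_i\ne z_j$. Since $v_m(a_j)\ge v_m(a_{j+1})$, $z_j\ge a_j$ and $z_i\ge a_{j+1}$, part (i) gives $v_m(z_j)\ge v_m(z_i)$. Now let $i<j-1$. Since $z_i\le a_{j-1}$ and $z_{j-1}\le a_j$, the inequality $v_m(z_i)>v_m(z_{j-1})$ would give $v_m(a_{j-1})>v_m(a_j)$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D_j=M_1\cup\dots\cup M_j$ and $D_0=\emptyset$. These are lower sets by Lemma~\ref{lem:basic}(ii). For $k\in\{1,\dots,n\}$, let $Y_k$ be the set of $y\in A^k$ with
\[
a_j\le y_j<a_{j+1}\ \text{ for } j<k,\qquad a_k\le y_k\le a_{k+1}.
\]
Each $y\in Y_k$ is strictly increasing. For $y\in Y_k$, define $E_0(y)=\emptyset$, $E_k(y)=D_{k+1}$ and
\[
E_j(y)=D_j\cup\big(D_{j+1}\cap P(y_j,y_{j+1})\big)\quad\text{for } 1\le j<k .
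\]
These are lower sets in $\Sigma$ with $D_j\subseteq E_j(y)\subseteq D_{j+1}$. By Lemma~\ref{lem:basic}(i), they are weakly increasing in $y$. Let $C_j(y)=E_j(y)\setminus E_{j-1}(y)$, a subset of $M_j\cup M_{j+1}$. Assumption~\ref{A3} gives
\begin{equation}\label{eq:box}
a_j\le a(C_j(y))\le a_{j+1}\quad\text{whenever } C_j(y)\notin\Neg .
\end{equation}

For $1\le j<n$ and $x\in A\cap[a_j,a_{j+1}]$, put
\[
W_j(x)=M_{j+1}\cap P(a_{j+2},x).
\]
These sets have three properties.
\begin{enumerate}[(a)]
\item $W_j(a_{j+1})=\emptyset$, because we start from an equilibrium.
\item $W_j(x)\supseteq W_j(x')$ if $x\le x'$. Indeed, by Lemma~\ref{lem:basic}(i), $v_m(x)\ge v_m(a_{j+2})$ implies $v_m(x')\ge v_m(a_{j+2})$.
\item $W_j(y_j)\subseteq C_{j+1}(y)$ for $y\in Y_k$ and $j<k$. Indeed, $y_{j+1}\le a_{j+2}$, so $P(y_j,y_{j+1})\subseteq P(y_j,a_{j+2})$, and the latter set is disjoint from $W_j(y_j)$.
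\end{enumerate}

Call $y\in Y_k$ \emph{admissible} if $W_j(y_j)\notin\Neg$ for all $j<k$ and $y_j=a(C_j(y))$ for all $j\le k$. The first condition makes all cells non-negligible, by (c) and because $C_1(y)\supseteq M_1$. For $k=1$, the action $a(D_2)$ lies in $[a_1,a_2]$ by Assumption~\ref{A3} and is admissible. Let $k\le n$ be the largest index for which an admissible $y\in Y_k$ exists, and fix such a $y$.

\emph{Step 1: if $k<n$, then $W_k(y_k)$ is negligible.} Suppose not. Then $y_k<a_{k+1}$ by (a). Hence the complete lattice
\[
Z=A^{k+1}\cap\big([a_1,y_1]\times\dots\times[a_k,y_k]\times[a_{k+1},a_{k+2}]\big)
\]
is contained in $Y_{k+1}$. For $z\in Z$ and $j\le k$, property (b) shows that $W_j(z_j)\supseteq W_j(y_j)$ is non-negligible. By (c), the cells $C_1(z),\dots,C_{k+1}(z)$ are therefore non-negligible, and we may define
\[
F(z)=\big(a(C_1(z)),\dots,a(C_{k+1}(z))\big).
\]
By Assumption~\ref{A3}, $F$ is weakly increasing. We have $E_j(z)\subseteq E_j(y)$ for $j<k$, and $E_k(z)\subseteq D_{k+1}=E_k(y)$. So Assumption~\ref{A3} also gives $F_j(z)\le a(C_j(y))=y_j$ for $j\le k$. Together with \eqref{eq:box}, this shows that $F$ maps $Z$ into itself. A fixed point of $F$ is an admissible element of $Y_{k+1}$, which contradicts the choice of $k$.

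\emph{Step 2: the equilibrium.} Put $a'_j=y_j$ and $M'_j=C_j(y)$ for $j\le k$. Put $a'_j=a_{j+1}$ and $M'_j=M_{j+1}$ for $k<j\le n$. If $k<n$, move the negligible set $W_k(y_k)$ from $M'_k$ to $M'_{k+1}$, which changes no action. We obtain a partition into $n$ non-negligible cells with $a_j'=a(M_j')$. The actions are strictly increasing, $a_j\le a_j'\le a_{j+1}$, and $M_j'\subseteq M_j\cup M_{j+1}$.

It remains to check incentives. By Lemma~\ref{lem:basic}(iii), $a_1'$ is optimal on $M_1$ and $a_n'$ is optimal on $M_{n+1}$. These are the actions assigned there. For $1\le j<n$, a model in $M_{j+1}$ only needs to compare $a_j'$ with $a_{j+1}'$. It is assigned the better of the two: by the definition of $E_j(y)$ if $j<k$, by the definition of $W_k(y_k)$ if $j=k$, and because $v_m(a_{j+1})\ge v_m(a_{j+2})$ if $j>k$.

The last claim of the theorem follows by downward induction, with $N$ the supremum of the sizes.
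\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
By \eqref{eq:ext} and induction on the size of the support,
\begin{equation}\label{eq:int}
\min r(\supp p)\le a(p)\le\max r(\supp p).
\end{equation}
Call $d\in[0,1]^M$ a \emph{cut} if $d(m)>0$ and $m'<m$ imply $d(m')=1$. Equivalently, $r(m)\le r(m')$ whenever $d(m)>0$ and $d(m')<1$. Let $d\le d'$ and $e\le e'$ be cuts with $d\le e$, $d'\le e'$, $d\ne d'$ and $e\ne e'$. As in Lemma~\ref{lem:hedge}, write
\[
e'-d=(d'-d)+(e'-d')=(e-d)+(e'-e).
\]
Then \eqref{eq:ext} and \eqref{eq:int} yield
\begin{equation}\label{eq:mon}
a(d'-d)\le a(e'-e).
\end{equation}

Fix a mixed $n$-step equilibrium $(p_j,a_j)_j$ with $n\ge2$. By Assumption~\ref{A2}, each $d_j=p_1+\dots+p_j$ is a cut, where $d_0=0$. By Assumption~\ref{A1}, each model uses either one action or two adjacent actions. In particular, $n\le2\#M$.

\medskip
(i) Consider the game with model space $\{(m,j)\mid p_j(m)>0\}$, where $(m,j)$ inherits $r(m)$ and $v_m$. Let the rule assign to a set $S$ the action $a\big(\sum_{(m,j)\in S}p_j(m)\one_{\{m\}}\big)$. This game satisfies Assumptions~\ref{A1} and~\ref{A2}, and it satisfies Assumption~\ref{A3} by \eqref{eq:ext}, \eqref{eq:int} and Lemma~\ref{lem:hedge}. Grouping its models by $j$ is an $n$-step equilibrium. Theorem~\ref{thm:main} gives an $(n-1)$-step equilibrium, which is a mixed $(n-1)$-step equilibrium of the original game.

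\medskip
(ii) By reflecting the action space, we may assume $s\ge r$. For $y_1<\dots<y_n$, let $G_0(y)=\emptyset$, $G_n(y)=M$ and
\[
G_j(y)=\{m\mid v_m(y_j)\ge v_m(y_{j+1})\}\quad\text{for } 1\le j<n .
\]
By Lemma~\ref{lem:basic}, these are nested lower sets that are weakly increasing in $y$. Hence $y_j$ is optimal on $G_j(y)\setminus G_{j-1}(y)$. For $1\le j<n$, every $m\in G_j(y)$ has $r(m)\le s(m)<y_{j+1}$.

Call cuts $0=e_0\le\dots\le e_n=1$ \emph{good} if they are distinct, the actions $y_j=a(e_j-e_{j-1})$ are strictly increasing, and $e_j\le\one_{G_j(y)}$ for all $j$. The cuts $d_j$ are good. We claim that if the $e_j$ are good, then so are the $e_j'=\one_{G_j(y)}$.

By \eqref{eq:int}, some $m\in\supp(e_j-e_{j-1})$ has $r(m)\ge y_j$. This model lies in $G_j(y)$ but not in $G_{j-1}(y)$, so the new cuts are distinct. By \eqref{eq:mon}, the new actions satisfy $y'_j\ge y_j$. By \eqref{eq:int}, $y_j'<y_{j+1}\le y'_{j+1}$ for $j<n$. Finally, $G_j(y)\subseteq G_j(y')$. This proves the claim.

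Iterating gives a weakly increasing sequence of $\{0,1\}$-valued cuts, which becomes constant. Its limit is a pure $n$-step equilibrium.

\medskip
(iii) We construct a pure equilibrium with at least $n/2$ actions. Put $Q(x,y)=P(x,y)$ for $x<y$, and $Q(x,x)=\{m\mid s(m)<x\}$. Each of these is a lower set, the latter by consistent ordering. They are weakly increasing in $(x,y)$ by Lemma~\ref{lem:basic}(i) and because $Q(x,x)\subseteq P(x,y)\subseteq Q(y,y)$ for $x<y$.

For $z\in Z=\prod_{j=1}^{n-1}[a_j,a_{j+1}]$, put $E_0(z)=\emptyset$, $E_{n-1}(z)=M$ and
\[
E_j(z)=\{d_j>0\}\cup\big(\{d_{j+1}=1\}\cap Q(z_j,z_{j+1})\big)\quad\text{for } 1\le j\le n-2 .
\]
These are lower sets that are weakly increasing in $z$. Each model uses at most two adjacent actions, so $d_j(m)>0$ implies $d_{j+1}(m)=1$. Thus
\begin{equation}\label{eq:sand}
d_j\le\one_{E_j(z)}\le d_{j+1}\quad\text{for } 0\le j\le n-1 .
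\end{equation}
For $1\le j\le n-1$, let $C_j(z)=E_j(z)\setminus E_{j-1}(z)$ and $g_j=\max r(\supp d_j)$. Define $F_j(z)=a(C_j(z))$ if $C_j(z)\ne\emptyset$, and $F_j(z)=g_j$ otherwise. By \eqref{eq:int}--\eqref{eq:sand}, $F_j(z)\in[a_j,a_{j+1}]$ in both cases.

The map $F$ is weakly increasing. To see this, let $z\le z'$. If $C_j(z)$ and $C_j(z')$ are both non-empty, use \eqref{eq:mon}. If $C_j(z')$ is empty, then $\one_{E_j(z')}=d_j$ by \eqref{eq:sand}. So all bliss points in $C_j(z)$ are at most $g_j$. If $C_j(z)$ is empty, then $\one_{E_{j-1}(z)}=d_j$. So all bliss points in $C_j(z')$ are at least $g_j$. In each case $F_j(z)\le F_j(z')$. Let $z$ be a fixed point of $F$, and write $C_j=C_j(z)$.

\emph{Incentives.} A model that uses both $a_j$ and $a_{j+1}$ lies in $C_j$. It weakly prefers every point of $[a_j,a_{j+1}]$ to every point outside $(a_j,a_{j+1})$, so $z_j$ is optimal for it. A model that uses only $a_j$ lies in $C_{j-1}$ or $C_j$, according to which of $z_{j-1}$ and $z_j$ it prefers. By Lemma~\ref{lem:basic}(iii), its action is optimal.

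\emph{Distinct actions.} Suppose two non-empty cells have the same action. Then they are $C_j$ and $C_{j+1}$ for some $j$, and $z_j=z_{j+1}=a_{j+1}$. Models with $d_j(m)>0$ have $s(m)<a_{j+1}$, and models with $d_{j+1}(m)<1$ have $s(m)>a_{j+1}$. Hence $E_j(z)=\{m\mid s(m)<a_{j+1}\}$. By consistent ordering, every receiver bliss point in $C_j$ is strictly below every one in $C_{j+1}$. This contradicts \eqref{eq:int}.

\emph{Size.} The non-empty cells thus form a pure equilibrium. For each $j\in\{1,\dots,n\}$, the non-empty set $\supp p_j$ is contained in $C_{j-1}\cup C_j$, where $C_0=C_n=\emptyset$. So at least $n/2$ cells are non-empty, and $N^*\le2N$.

\emph{Sharpness.} In the running example, suppose a pure equilibrium separates $10k$ from $10k+1$. The cell of $10k$ then has an action of at most $10k$. If the next cell were $\{10k+1\}$, model $10k$ would deviate to it. Hence that cell also contains $10(k+1)$. So for $k<B-1$ there is at most one boundary between $10k$ and $10(k+1)$, and there is none inside the last regime. Thus $N=B$.

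Now use two reports per regime. Let model $10k$ send the first, and let model $10k+1$ send each with probability $1/2$. The induced actions are $10k+0.6$ and $10k+1$. Model $10k$ obtains its bliss point, and model $10k+1$ is indifferent between these two actions and prefers them to all others. Hence $N^*=2B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:MLEU}]
Call the best-ranked model of a cell its leader. Dissolve the cell whose leader ranks lowest, and assign each of its models to a most preferred remaining action. These models rank below all remaining leaders, so no remaining action changes. All other models still have their optimal action.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $M=\{1,\dots,T\}$. For $b\ge0$, put
\[
w_m(x,b)=-\kappa_m\Big[(x-r(m)-b\beta)^2+b\sum_l\lambda_{ml}\,(r(m)+b\beta-\delta_{ml}-x)_+^3\Big].
\]
This function is twice continuously differentiable and strictly concave in $x$, with maximizer $r(m)+b\beta$. Moreover, $\partial^2w_m/\partial x\partial b\ge2\kappa_m\beta>0$.

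Choose disjoint closed intervals $I_1,\dots,I_T\subseteq[0,1]$ of equal positive length. Choose smooth functions $\chi_j\ge0$ that sum to $1$, with $\chi_j=1$ on $I_j$. Let $\theta$ be uniform and put $u_S(x,\theta,b)=\sum_j\chi_j(\theta)w_j(x,b)$. The set of histories is $\{0,1,\dots,T\}$. Under model $m$, the history is $0$ if $\theta$ lies in none of the intervals. If $\theta\in I_j$, it is the $h\in\{1,\dots,T\}$ with $h\equiv j-m \pmod T$.

At $h=0$ all models have the same posterior. At any other history, the expected payoffs are a permutation of $w_1,\dots,w_T$. Consistent ordering therefore holds for all $h$ and $b$. At $h=T$, model $m$ has expected payoff $w_m$ and all fits are equal, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:MEU}]
Apply Lemma~\ref{lem:embed} to $M=\{1,2,3,4\}$ with $r=(0,2,18,34)$, $\kappa=(1,4,1,1)$, $\beta=3$ and
\begin{align*}
\ell_1(x)&=(x-3)^2+50(3-x)_+^3, & \ell_3(x)&=(x-21)^2,\\
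\ell_2(x)&=(x-5)^2+2000(2-x)_+^3, & \ell_4(x)&=(x-37)^2 .
\end{align*}
The action $a(S)$ minimizes $\max_{m\in S}\kappa_m(x-r(m))^2$. The cells $\{2\}$, $\{1,3\}$, $\{4\}$ induce the actions $2$, $9$, $34$. At these actions, $\ell_1$ takes the values $51,36,961$, $\ell_2$ takes the values $9,16,841$, and $\ell_3$ takes the values $361,144,169$. Model $4$ always prefers the highest action. So this is a $3$-step equilibrium.

Suppose there is a $2$-step equilibrium with actions $y<y'\le34$, and let $L$ be the cell of $y$. Then $4\notin L$. There are four cases.
\begin{itemize}
\item If $3\in L$, then $y+y'\ge42$, so $y\ge8$. Hence $L=\{1,2,3\}$, whose action is $22/3<8$.
\item If $L=\{1\}$, then $y'\in[2,34]$ and $\ell_1(0)=1359>961\ge\ell_1(y')$.
\item If $L=\{1,2\}$, then $(y,y')=(4/3,26)$ and $\ell_2(4/3)>600>441=\ell_2(26)$.
\item If $L=\{2\}$, then $(y,y')=(2,17)$ and $\ell_1(2)=51<196=\ell_1(17)$.
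\end{itemize}
Each case contradicts equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Let $n=\max\Sizes$. If $n=1$, take a single model. Otherwise put
\[
x_j=(10n)^j,\qquad \varepsilon=\frac1{2n}\le\frac14,\qquad \Lambda=\frac{5x_n^2}{\varepsilon^3},\qquad
\lambda_j=\begin{cases}\Lambda&\text{if } j\in\Sizes,\\ 4x_j^2&\text{if } j\notin\Sizes.\end{cases}
\]
There are $2n$ models, $j^-$ and $j^+$ for $j=1,\dots,n$. Their bliss points are
\[
r(j^-)=x_{j-1}-1,\qquad r(j^+)=2x_j-x_{j-1}+1\in(x_j,2x_j],
\]
with mean $x_j$. Apply Lemma~\ref{lem:embed} with $\kappa_m=1$, $\beta=2$ and
\begin{align*}
\ell_{j^+}(x)&=(x-s(j^+))^2+\Lambda(x_j-x)_+^3,\\
\ell_{j^-}(x)&=(x-s(j^-))^2+\lambda_j(x_{j-1}+1-x)_+^3+\Lambda(x_{j-1}-\tfrac12-x)_+^3 .
\end{align*}
Give the receiver a uniform prior on $M$, so that $a(p)=\sum_mp(m)r(m)/\sum_mp(m)$.

All actions of the receiver lie in $[0,2x_n]$. An action in this range that is at or above $s(m)$ causes a loss of at most $4x_n^2$. Within this range we obtain four facts.
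\begin{enumerate}[(A)]
\item If $y\le x_j-\varepsilon$, then $j^+$ strictly prefers every higher action to $y$.
\item If $y\le x_{j-1}-1$, or if $j\in\Sizes$ and $y\le x_{j-1}$, then $j^-$ strictly prefers every higher action to $y$.
\item Model $j^-$ strictly prefers every $y'\in[s(j^-),2x_j]$ to every $y\le x_{j-1}$.
\item If $j\notin\Sizes$, then $j^-$ strictly prefers every $y\in(x_{j-1}-\varepsilon,x_{j-1}]$ to every $y'>5x_j$.
\end{enumerate}
In (A) and (B), the loss at $y$ is at least $5x_n^2$, and losses decrease up to the sender's bliss point. In (C), $\ell_{j^-}(y)\ge\lambda_j\ge4x_j^2>\ell_{j^-}(y')$. In (D), $\ell_{j^-}(y)\le(5/4)^2+4x_j^2(5/4)^3<9x_j^2$, whereas $\ell_{j^-}(y')>16x_j^2$.

\emph{Every $k\in\Sizes$ is the size of a pure equilibrium.} Take the cells $\{j^-,j^+\}$ for $j<k$, with actions $x_j$. Take one further cell containing all other models, whose action is at least $x_k$. By (A) and (B), the models in this last cell do not deviate.

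Let $j<k$. Model $j^-$ has $s(j^-)<x_j$, so it does not deviate upward, and by (C) it does not deviate downward. Model $j^+$ does not deviate downward by (A). It does not deviate upward because $x_j$ is within $x_j+2$ of $s(j^+)$, while every higher action is at least $20x_j$.

\emph{Every mixed equilibrium has its size in $\Sizes$.} Consider one with reports $p_1,\dots,p_k$ and actions $y_1<\dots<y_k$, where $k\ge2$. For $j<k$, take the model with the largest $r$ among those using $y_j$. Its receiver bliss point is at least $y_j$, so by (B) it is not of the form $i^-$. Write it as $i(j)^+$. By (A),
\begin{equation}\label{eq:zone}
x_{i(j)}-\varepsilon<y_j\le r(i(j)^+)\le2x_{i(j)} .
\end{equation}
The indices $i(j)$ are strictly increasing in $j$. Otherwise $y_{j-1}<y_j<s(i(j-1)^+)$ for some $j$, and model $i(j-1)^+$ would not use $y_{j-1}$. In particular, $i(j)\ge j$.

We show by induction on $j<k$ that
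\begin{equation}\label{eq:ind}
i(j)=j,\qquad y_j\le x_j,\qquad \sum_{m\ne j^-,\,j^+}p_j(m)<1 .
\end{equation}
Write $i=i(j)$. By the induction hypothesis, any equilibrium action below $y_j$ is at most $x_{j-1}\le x_{i-1}$. Model $i^-$ uses no such action, by (C) and \eqref{eq:zone}. It uses no action above $y_j$, because $s(i^-)<y_j$. Thus $p_j(i^-)=1$.

Let $\omega=\sum_{m\ne i^-,\,i^+}p_j(m)$. Every model with a bliss point below $r(i^+)$ has $r(m)\le x_i-1$, and $r(i^+)-x_i=x_i-r(i^-)$. Hence
\[
\sum_mp_j(m)\,(r(m)-x_i)\le-\omega .
\]
Since $\sum_mp_j(m)\le2n$, it follows that $y_j\le x_i-\varepsilon\omega$. Together with \eqref{eq:zone}, this gives $\omega<1$.

Suppose $i>j$. Model $(i-1)^+$ uses no action below $y_j$, by (A). It uses none above $y_j$, because $s((i-1)^+)\le2x_{i-1}+2<y_j$. So $\omega\ge1$, a contradiction. This proves \eqref{eq:ind}.

Model $n^+$ uses only $y_k$, because $s(n^+)$ exceeds all actions. Hence $k-1=i(k-1)<n$, that is, $k\le n$. Suppose $k\notin\Sizes$. Then $k<n$, and since all bliss points are non-negative,
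\[
y_k\ge\frac{r(n^+)}{2n}>\frac{x_n}{2n}\ge5x_k .
\]
By \eqref{eq:zone} and \eqref{eq:ind}, $y_{k-1}\in(x_{k-1}-\varepsilon,x_{k-1}]$. Model $k^-$ strictly prefers $y_{k-1}$ to $y_k$ by (D). It strictly prefers $y_{k-1}$ to all lower actions because $y_{k-1}<s(k^-)$. Thus $p_{k-1}(k^-)=1$, which contradicts \eqref{eq:ind}. Therefore $k\in\Sizes$.
\end{proof}

\end{document}
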